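# The polymodal quantified reflection calculus and the boundary of Vardanyan's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatize the strictly positive quantified provability logic of all the $n$-consistency operators. Its two standard arithmetical readings agree for one modality, but give different logics for two. Both logics are stronger than the obvious combination of RC and $\mathrm{QRC}_1$. For each we prove arithmetical completeness, give a cut-free calculus, and prove NP-completeness. We also determine where Vardanyan's theorem begins in the positive language of consistency. With $\Diamond$ and any three of $\wedge,\vee,\forall,\exists$, arithmetical validity is decidable. With all four it is $\Pi^0_2$-complete.

## 1. Introduction

### 1.1 Previous results

Vardanyan [17] proved that the quantified provability logic of PA is $\Pi^0_2$-complete. Artemov and Japaridze [2] proved arithmetical completeness for its one-variable fragment. De Almeida Borges and Joosten [6, 7] showed that the valid implications between formulas built with $\top,\wedge,\forall,\Diamond$ form a decidable calculus, $\mathrm{QRC}_1$. Nedeljković [15] and, independently, Perini Brogi and Joosten [16] gave cut-free calculi for it, and [15] proves that it is NP-complete.

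Applications of reflection calculi to ordinal analysis need many modalities. The propositional polymodal calculus RC is well understood through the work of Dashkov and Beklemishev [10, 4]. A polymodal quantified calculus is proposed as a goal in [7]. The paper [15] ends by asking for polymodal cut elimination and arithmetical completeness, and [16] announces preliminary results on polymodal extensions. I know of no earlier arithmetical completeness theorem for such a calculus.

It is also natural to ask how far the language of $\mathrm{QRC}_1$ can be enlarged. Without modalities, Chen, Madelaine and Martin [9] proved that entailment is decidable for $\wedge,\forall,\exists$ and undecidable once $\vee$ is added. Bova and Mogavero [8] proved NP-completeness in the first case.

### 1.2 Definitions

Fix a sound extension $T$ of PA, in the language of PA, with a primitive recursive set of axioms. Let $[n]_TA$ say that $A$ is provable from $T$ and the true $\Pi_n$ sentences, and let $\langle n\rangle_T$ be its dual. For $n=0$ these are ordinary provability and consistency. Free variables under these operators stand for numerals.

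We use the following standard PA-provable facts. The operator $[n]_T$ is closed under inference, it includes $[m]_T$ for $m\le n$, and $\sigma\to[n]_T\sigma$ for $\Sigma_{n+1}$ formulas $\sigma$. For a $\Sigma_1$-axiomatized $U\supseteq T$, let $\mathrm{Con}_n(U)$ be the $\Pi_{n+1}$ statement that $\langle n\rangle_T\tau$ holds for every finite conjunction $\tau$ of axioms of $U$.

Modal formulas have predicate letters of all arities, but no equality or function symbols. Free variables are written $a_0,a_1,\dots$ and called *parameters*. Constants are treated as parameters. *Strictly positive* formulas are built from atoms and $\top$ by $\wedge$, $\forall$ and the diamonds $\langle n\rangle$, $n\in\mathbb N$. We write $\Diamond$ for $\langle0\rangle$. As in [7], there are two readings of a sequent $\varphi\vdash\psi$.

* **Finitary reading.** A realization sends $P(\bar x)$ to an arithmetical formula $P^*(\bar x)$ with no other free variables. It commutes with connectives and quantifiers, and $(\langle n\rangle\alpha)^*=\langle n\rangle_T\alpha^*$. The sequent is *valid* if $T\vdash\varphi^*\to\psi^*$ for every realization.
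* **Infinitary reading.** A realization sends $P(\bar x)$ to a uniformly $\Sigma_1$-axiomatized family of theories $P^\circ(\bar x)\supseteq T$. We put $\top^\circ=T$, read $\wedge$ and $\forall$ as unions, and put $(\langle n\rangle\alpha)^\circ=T+\mathrm{Con}_n(\alpha^\circ)$. The sequent is *valid* if, for every realization, $T$ proves that for all parameter values each theorem of $\psi^\circ$ is a theorem of $\varphi^\circ$.

Let $\mathrm{QRC}^0$ be the obvious combination of RC and $\mathrm{QRC}_1$:

* $\alpha\vdash\alpha$, $\alpha\vdash\top$, cut, substitution of parameters, and the usual rules for $\wedge$;
* $\forall x\,\alpha(x)\vdash\alpha(a)$; from $\alpha\vdash\beta(a)$ infer $\alpha\vdash\forall x\,\beta(x)$, if $a$ is not in the conclusion;
* from $\alpha\vdash\beta$ infer $\langle n\rangle\alpha\vdash\langle n\rangle\beta$; and $\langle n\rangle\langle n\rangle\alpha\vdash\langle n\rangle\alpha$;
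* for $m<n$: $\langle n\rangle\alpha\vdash\langle m\rangle\alpha$ and $\langle n\rangle\alpha\wedge\langle m\rangle\beta\vdash\langle n\rangle(\alpha\wedge\langle m\rangle\beta)$.

Call a formula *$n$-low* if it is built by $\wedge$ and $\forall$ from $\top$ and formulas $\langle k\rangle\gamma$ with $k<n$. For $n$-low $\pi$, consider the schemes

$$\langle n\rangle\alpha\wedge\pi\ \vdash\ \langle n\rangle(\alpha\wedge\pi),\tag{J}$$

$$\langle m\rangle(\langle n\rangle\alpha\wedge\pi)\ \vdash\ \langle m\rangle(\alpha\wedge\pi)\qquad(m\le n).\tag{C}$$

Put $\mathrm{QRC}^{\rm fin}=\mathrm{QRC}^0+(\mathrm J)$ and $\mathrm{QRC}^{\rm inf}=\mathrm{QRC}^0+(\mathrm C)$. Note that (J) implies (C).

### 1.3 New results

**Theorem 1.** $\mathrm{QRC}^{\rm fin}$ and $\mathrm{QRC}^{\rm inf}$ derive exactly the strictly positive sequents valid in the finitary and the infinitary reading, respectively. Both have cut-free calculi with the subformula property, and both are NP-complete. Moreover
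$$\mathrm{QRC}^0\subsetneq\mathrm{QRC}^{\rm inf}\subsetneq\mathrm{QRC}^{\rm fin}.$$

The other results concern one modality and the finitary reading. *Positive* formulas are built from atoms and $\top$ by $\wedge,\vee,\forall,\exists,\Diamond$. Call a positive sequent $\varphi\vdash\psi$ *tame* if $\varphi$ omits at least one of $\vee,\forall$, or $\psi$ omits at least one of $\wedge,\exists$. Let QK4 be quantified K4 without the Barcan formula.

**Theorem 2.** A tame sequent $\varphi\vdash\psi$ is valid iff $\mathrm{QK4}\vdash\varphi\to\psi$. Validity of tame sequents is decidable. For sequents whose left side omits $\vee$, it is NP-complete.

**Theorem 3.** The set of all valid positive sequents is $\Pi^0_2$-complete.

So the fragment with $\top$, $\Diamond$ and a set $C\subseteq\{\wedge,\vee,\forall,\exists\}$ is decidable if $C$ is a proper subset, and is not even recursively axiomatizable otherwise. We do not treat transfinite modalities, or the decidability of polymodal fragments with $\exists$ or $\vee$.

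## 2. A Solovay construction on infinite trees

Let $W\subseteq\mathbb N$ be a tree of finite height with root $o$. Infinite branching is allowed. Suppose each node $t\ne o$ has a label $\lambda(t)\le N$, and the children of $o$ have label $0$.

Write $z<_mt$ if $t$ is a proper descendant of $z$ and every node after $z$ on the path to $t$, including $t$, has label at least $m$. For $s\neq o$, let $s{\downarrow}m$ be the last node with label at most $m$ on the path from $o$ to $s$. Put
$$R_m(s)=\{t:\ s{\downarrow}m<_mt\}.$$
We assume that these data are primitive recursive and that PA proves their defining properties.

**Lemma 4.** There is a formula $S(s)$ such that PA proves the following for $m\le N$.

1. Exactly one node $s$ satisfies $S(s)$.
2. If $S(s)$, $s<_mt$ and $\lambda(t)=m$, then $\langle m\rangle_TS(t)$.
3. If $S(s)$ and $s\ne o$, then $[m]_T\,\exists t\,(t\in R_m(s)\wedge S(t))$.

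Moreover, $T+S(s)$ is consistent for every child $s$ of $o$. If $N=0$, then $S(s)$ says that $s$ is the eventual value of a primitive recursive function $h$ that provably moves only to descendants.

*Proof.* We use a sequence of Solovay functions, as in Beklemishev's proof [3] of Japaridze's completeness theorem for GLP. Let $\mathrm{Prf}_m(p,A)$ be a $\Pi_m$ proof predicate for $[m]_T$, primitive recursive for $m=0$. Each $p$ proves at most one formula, and each provable formula has arbitrarily large proofs.

By the diagonal lemma define $h_0,\dots,h_N$, their limits $\ell_0,\dots,\ell_N$, and $S$ as follows. Put $\ell_{-1}=o$ and $h_m(0)=\ell_{m-1}$, and
$$h_m(p+1)=\begin{cases}t&\text{if }h_m(p)<_mt,\ \lambda(t)=m,\ \mathrm{Prf}_m(p,\neg S(t)),\\ h_m(p)&\text{if there is no such }t.\end{cases}$$
Let $S(s)$ say $\ell_N=s$.

Since the height is finite, PA proves that the limits exist. This gives (1). By induction on $m$, the graph of $h_m$ is $\Delta_{m+1}$ in PA, and "$\ell_m=z$" is a Boolean combination of $\Sigma_{m+1}$ formulas.

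Reason in PA and assume $S(s)$. All labels after $\ell_m$ on the path to $s$ exceed $m$. If $s\ne o$, it follows that $\ell_m\neq o$. Then $\ell_m$ was entered by some $h_k$ with $k\le m$. Hence $\ell_m=s{\downarrow}m$ and $[m]_T\neg S(\ell_m)$.

For (2), we have $\ell_m<_mt$. If $[m]_T\neg S(t)$, a sufficiently large proof would move $h_m$ beyond its limit, which is impossible.

For (3), let $z=\ell_m$. The statement $\exists p\,h_m(p)=z$ is true and $\Sigma_{m+1}$, so it holds under $[m]_T$. It provably implies that $\ell_N=z$ or $z<_m\ell_N$. The first alternative is excluded by $[m]_T\neg S(z)$.

Finally, if $S(s)$ were true in $\mathbb N$ with $s\ne o$, then $[N]_T\neg S(s)$ would be true, contradicting soundness. So $S(o)$ is true, and (2) gives the consistency claim. ∎

## 3. Proof of Theorem 1

We treat both readings together and prove
$$\text{derivable}\ \Rightarrow\ \text{valid}\ \Rightarrow\ \text{canonically true}\ \Rightarrow\ \text{has a cut-free proof}\ \Rightarrow\ \text{derivable}.$$

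### 3.1 Soundness

In the finitary reading, soundness of $\mathrm{QRC}^0$ follows from the facts in §1.2. An $n$-low formula is realized by a $\Pi_n$ formula, so $\pi^*\to[n]_T\pi^*$ is provable. This gives (J).

In the infinitary reading, the rules for $\wedge$ and $\forall$ are properties of unions. An inclusion of $\beta^\circ$ in $\alpha^\circ$ gives $\mathrm{Con}_n(\alpha^\circ)\to\mathrm{Con}_n(\beta^\circ)$. The modal axioms of $\mathrm{QRC}^0$ hold because $\mathrm{Con}_n(U)$ is $\Pi_{n+1}$, implies $\mathrm{Con}_m(U)$ for $m<n$, and is preserved by adding a true $\Pi_n$ sentence to $U$.

For (C), reason in PA. Let $U=(\langle n\rangle\alpha\wedge\pi)^\circ$ and assume $\mathrm{Con}_m(U)$. Let $\tau$ be a finite conjunction of axioms of $\alpha^\circ$. Let $\sigma$ be a finite conjunction of the axioms that $\pi^\circ$ adds to $T$, all of which are $\Pi_n$. Then $U$ proves $\langle n\rangle_T(\tau\wedge\sigma)$, and hence $\langle m\rangle_T(\tau\wedge\sigma)$. So $\langle m\rangle_T\langle m\rangle_T(\tau\wedge\sigma)$ holds, and therefore $\langle m\rangle_T(\tau\wedge\sigma)$. As $\tau,\sigma$ were arbitrary, $\mathrm{Con}_m((\alpha\wedge\pi)^\circ)$ follows.

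### 3.2 The canonical model

Fix a sequent $\varphi\vdash\psi$ with modalities at most $N$. The set of *bounds* is $B=\{\infty\}$ in the finitary case and $B=\mathbb N$ in the infinitary case. Finite bounds record that a proof uses only finitely many axioms.

Atoms and formulas $\langle n\rangle\gamma$ are *prime*. An occurrence is *outer* if it is not in the scope of a diamond. For a bound $b$ define a set $\alpha[b]$ of prime formulas by
$$\top[b]=\varnothing,\qquad \delta[b]=\{\delta\}\ \text{ for prime }\delta,$$
$$(\alpha\wedge\beta)[b]=\alpha[b]\cup\beta[b],\qquad(\forall x\,\alpha(x))[b]=\bigcup_{i<b}\alpha(a_i)[b].$$

A *stack* is a sequence
$$s=(\alpha_0,b_0)\,n_1\,(\alpha_1,b_1)\cdots n_r\,(\alpha_r,b_r)$$
with $\alpha_0=\varphi$, $b_i\in B$ and $\langle n_i\rangle\alpha_i\in\alpha_{i-1}[b_{i-1}]$. Put $\mathrm{top}(s)=\alpha_r[b_r]$. The label of $s$ is $n_r$, or $0$ if $r=0$. With the empty sequence as $o$, the stacks form a tree as in §2. This is a quantified form of the canonical trees for RC [10, 4].

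Define forcing of prime formulas by
$$s\Vdash P(\bar a)\iff P(\bar a)\in\mathrm{top}(s),$$
$$s\Vdash\langle m\rangle\chi\iff\forall k\in B\ \exists t\in R_m(s)\ \ t\Vdash\chi[k].$$
Forcing a set means forcing all its members. The sequent is *canonically true* if
$$\forall k\in B\ \exists b\in B\quad(\varphi,b)\Vdash\psi[k].$$

A stack is given by one of finitely many shapes and a tuple of indices and bounds. So, for a fixed formula with varying parameters, the forcing conditions above are first-order definable in $(\mathbb N,<)$. By quantifier elimination for Presburger arithmetic, they are PA-provably equivalent to primitive recursive conditions.

### 3.3 Valid sequents are canonically true

Take $S$ from Lemma 4 for the tree of stacks. In arithmetic we give $a_i$ the value $i$. Define
$$P^*(x_1,\dots,x_l):\equiv\exists s\ne o\,\bigl(S(s)\wedge P(a_{x_1},\dots,a_{x_l})\in\mathrm{top}(s)\bigr),$$
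and put $P^\circ(\bar x)=T+P^*(\bar x)$.

For prime $\delta$ let $\delta^\#=\delta^*$, except that in the infinitary case $(\langle n\rangle\alpha)^\#=\mathrm{Con}_n(\alpha^\circ)$. Let $\alpha^k$ be the arithmetical formula obtained from $\alpha$ by replacing each outer prime $\delta$ by $\delta^\#$ and bounding the outer quantifiers by $k$. Then PA proves
$$(\langle n\rangle\alpha)^\#\ \leftrightarrow\ \forall k\in B\ \langle n\rangle_T\,\alpha^k.\tag{1}$$
In the finitary case this is the definition. In the infinitary case, $\alpha^k$ is verifiably $T$-equivalent to $\bigwedge_{\delta\in\alpha[k]}\delta^\#$. So $\alpha^\circ$ is the increasing union of the theories $T+\alpha^k$, which gives (1).

**Lemma 5.** PA proves the following, uniformly in the stack $s$ and the parameters of $\delta$.

(a) If $S(s)$ and $\delta\in\mathrm{top}(s)$, then $\delta^\#$. Here $\delta$ is an instance of a prime subformula of $\varphi$.

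(b) If $S(s)$ and $\delta^\#$, then $s\Vdash\delta$. Here $\delta$ is an instance of a prime subformula of $\psi$.

*Proof.* Use external induction on modal depth. The induction hypothesis is a theorem of PA, so it is available under $[n]_T$. For atoms, use the definition of $P^*$ and Lemma 4(1).

(a) Let $\delta=\langle n\rangle\alpha$ and $k\in B$. Then $t=s\,n\,(\alpha,k)$ is a stack, so $\langle n\rangle_TS(t)$ by Lemma 4(2). By induction, $S(t)$ provably implies $\alpha^k$. Thus $\langle n\rangle_T\alpha^k$ for every $k\in B$, and (1) applies.

(b) Let $\delta=\langle m\rangle\chi$ and suppose $s\nVdash\delta$. For some $k\in B$, no $t\in R_m(s)$ forces $\chi[k]$. This is a primitive recursive fact, so it holds under $[m]_T$. Lemma 4(3) and the induction hypothesis give $[m]_T\neg\chi^k$. By (1), $\delta^\#$ fails. ∎

Suppose the sequent is not canonically true, and let $k$ witness this. For every $b\in B$, the consistent theory $T+S((\varphi,b))$ proves $\varphi^b\wedge\neg\psi^k$, by Lemma 5. In the finitary case this gives $T\nvdash\varphi^*\to\psi^*$. In the infinitary case, the theorem $\psi^k$ of $\psi^\circ$ is provable in no $T+\varphi^b$, and hence not in $\varphi^\circ$. As $T$ is sound, the sequent is not valid.

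### 3.4 The cut-free calculus

Let $\bar c$ be distinct parameters, one for each outer quantifier of $\chi$. Write $\chi\{\bar c\}$ for the set of outer prime subformulas of $\chi$, with the variables of the outer quantifiers replaced by $\bar c$.

The calculus derives judgments $s\Rightarrow\delta$ with $\delta$ prime. Its axioms are $s\Rightarrow P(\bar a)$ for $P(\bar a)\in\mathrm{top}(s)$. Its only rule is
$$\frac{t\Rightarrow\delta\quad\text{for all }\delta\in\chi\{\bar c\}}{s\Rightarrow\langle m\rangle\chi}\qquad t\in R_m(s).$$
The parameters $\bar c$ must not occur in $\chi$ or in the formulas of $t$. In the infinitary case their indices must also be at least every bound in $s{\downarrow}m$.

Read upwards, the rule erases the entries after $s{\downarrow}m$ and then adds new ones. It is a polymodal form of the context-erasing rules of [15].

A *cut-free proof* of $\varphi\vdash\psi$ consists of derivations of $(\varphi,b)\Rightarrow\delta$ for all $\delta\in\psi\{\bar c\}$, for some $b\in B$ and some $\bar c$ not occurring in $\varphi,\psi$. Only instances of subformulas of the sequent occur in it.

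**Lemma 6.** Every canonically true sequent has a cut-free proof.

*Proof.* We show by induction on $\delta$ that $s\Vdash\delta$ implies derivability of $s\Rightarrow\delta$. Atoms are immediate. Let $\delta=\langle m\rangle\chi$.

The number of parameters in the formulas of a stack is bounded in terms of $\varphi$. So the number of parameters forbidden by the side conditions has a finite bound that depends on $\varphi,s,\chi$, but not on $t$. Choose $k\in B$ exceeding this bound plus the length of $\chi$. Then choose $t\in R_m(s)$ forcing $\chi[k]$. There are permitted $\bar c$ with indices below $k$, and $\chi\{\bar c\}\subseteq\chi[k]$. Apply the induction hypothesis and the rule.

Finally, choose fresh $\bar c$ for $\psi$, and apply canonical truth with $k$ above their indices. ∎

### 3.5 From cut-free proofs to derivations

Work in the appropriate axiomatic calculus. Write $X\vdash\gamma$ if a finite conjunction of members of $X$ derives $\gamma$. For a set $X$ with finitely many parameters, put
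$$X*_n\beta=\{\beta\}\cup\{\pi:\ \pi\text{ is $n$-low},\ X\vdash\pi,\ \text{all parameters of $\pi$ occur in }X\}.$$
We use three observations.

* **(O1)** If $\pi$ is $n$-low and $X\vdash\pi$, then $X*_n\beta\vdash\pi$. To see this, generalize over the parameters of $\pi$ that are not in $X$.
* **(O2)** If $X*_n\beta\vdash\gamma$, then $\beta\wedge\pi\vdash\gamma$ for some $n$-low $\pi$ with $X\vdash\pi$.
* **(O3)** If $X$ derives all of $\chi\{\bar c\}$, and $\bar c$ occur neither in $X$ nor in $\chi$, then $X\vdash\chi$.

In each case we shall define sets $G(s)$ that derive all of $\mathrm{top}(s)$, and such that $\varphi$ derives all of $G((\varphi,b))$. We prove by induction on derivations that
$$s\Rightarrow\delta\quad\text{implies}\quad G(s)\vdash\delta.\tag{2}$$
By (O3), this turns a cut-free proof into a derivation of $\varphi\vdash\psi$.

Axioms satisfy (2). For an application of the rule, let $z=s{\downarrow}m$ and let $z=t_0,t_1,\dots,t_j=t$ be the path to $t$. Here $j\ge1$. For $i\geq1$, let $t_i$ have label $n_i\ge m$ and last formula $\beta_i$. Then $G(t_{i-1})\vdash\langle n_i\rangle\beta_i$.

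**Finitary case.** Put $G((\varphi,\infty))=\{\varphi\}$ and $G(s\,n\,(\beta,\infty))=G(s)*_n\beta$.

The parameters of $G(t)$ occur in the formulas of $t$. So $G(t)\vdash\chi$, by induction and (O3). By (O2) and (J), $G(t_i)\vdash\gamma$ implies $G(t_{i-1})\vdash\langle n_i\rangle\gamma$. Hence $G(z)$ derives $\langle n_1\rangle\cdots\langle n_j\rangle\chi$, and so it derives $\langle m\rangle\chi$. All labels after $z$ on the path to $s$ exceed $m$. Therefore (O1) gives $G(s)\vdash\langle m\rangle\chi$.

**Infinitary case.** Let $A(s)$ be the finite set of parameters that occur in a formula of $s$ or have index below some bound of $s$. Put
$$G((\varphi,b))=\varphi[b],\qquad G(s\,n\,(\beta,b))=\beta[b]\cup L_n(s).$$
Here $L_n(s)$ consists of all $\langle k\rangle\gamma$ with $k<n$ that follow from $G(s)$ and have their parameters in $A(s)$.

Along the path to $t$, define
$$H_1=\{\beta_1\}\cup L_{n_1}(z),\qquad H_{i+1}=H_i*_{n_{i+1}}\beta_{i+1}.$$
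By (O1) and induction on $i$, the set $H_i$ derives all of $G(t_i)$. The parameters of $H_j$ lie in $A(z)$ or occur in the formulas of $t$. By the side conditions they avoid $\bar c$. So $H_j\vdash\chi$, by the induction hypothesis (2) and (O3).

Suppose $H_{i+1}\vdash\gamma$. Take $\pi$ from (O2) and put $\gamma'=\langle n_{i+1}\rangle\beta_{i+1}\wedge\pi$. Then $H_i\vdash\gamma'$, and (C) gives $\langle m\rangle\gamma'\vdash\langle m\rangle\gamma$. Descending in this way from $H_j$ to $H_1$, we find a conjunction $\rho$ of members of $L_{n_1}(z)$ such that
$$\theta:=\langle m\rangle(\beta_1\wedge\rho)\ \vdash\ \langle m\rangle\chi.$$

The modal axioms of $\mathrm{QRC}^0$ give $G(z)\vdash\langle n_1\rangle(\beta_1\wedge\rho)$, so $G(z)\vdash\theta$. Since $\langle n_1\rangle\beta_1\in\mathrm{top}(z)$, the parameters of $\theta$ lie in $A(z)$. All labels after $z$ on the path to $s$ exceed $m$, so $\theta$ is inherited at every step of that path. Thus $G(s)\vdash\theta$, and $G(s)\vdash\langle m\rangle\chi$.

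This proves (2) and closes the cycle of implications.

### 3.6 Complexity and separation

A cut-free proof has at most one judgment for each prime subformula occurrence of $\psi$. Each stack has at most $|\varphi|$ entries, each an instance of a subformula of $\varphi$. The side conditions depend only on the order relations among $0$, the indices and the bounds. Rename the input parameters as $a_0,\dots,a_{l-1}$, and replace all these numbers in a proof by their ranks. The result has polynomial size and can be checked in polynomial time. So both logics are in NP.

For hardness we use a variant of the reduction in [15]. For a digraph $\Gamma$ on $\{1,\dots,l\}$ consider
$$\forall x_1\dots\forall x_l\,\Diamond\bigwedge_{(i,j)\in\Gamma}E(x_i,x_j)\ \vdash\ \Diamond\bigl(E(a_1,a_2)\wedge\dots\wedge E(a_l,a_1)\bigr).$$
This has a cut-free proof iff one substitution for $\bar x$ produces all the atoms on the right. Such a substitution must be a bijection onto $a_1,\dots,a_l$. So it exists iff $\Gamma$ has a Hamiltonian cycle.

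For the separations let $\pi=\forall x\,\langle0\rangle P(x)$. The instance $\langle1\rangle Q\wedge\pi\vdash\langle1\rangle(Q\wedge\pi)$ of (J) has no cut-free proof in the infinitary case. Such a proof would derive $(\varphi,b)\,1\,(Q,b')\Rightarrow\langle0\rangle P(a_i)$ for some $i\ge b$. This requires $\langle0\rangle P(a_i)\in\varphi[b]$, which is false.

The instance $\langle0\rangle(\langle1\rangle Q\wedge\pi)\vdash\langle0\rangle(Q\wedge\pi)$ of (C) fails at $r$ in the following Kripke model. The worlds are $r,v,u$, with domains $\{0\},\{0\},\{0,1\}$. The relations are
$$\to_0\ =\{(r,v),(r,u),(v,u),(u,u)\},\qquad\to_1\ =\{(v,u)\},$$
and all others are empty. The only true atoms are $Q$ and $P(0)$, both at $u$. The domains expand, the relations are transitive and decreasing, and $x\to_1y$, $x\to_0z$ imply $y\to_0z$. So the model validates $\mathrm{QRC}^0$. Theorem 1 is proved. ∎

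## 4. Proof of Theorem 2

Kripke models are now transitive, with nonempty expanding domains. QK4 is sound and complete for these models [13], and it is arithmetically sound. So for the first assertion it suffices to turn a Kripke countermodel to a tame sequent into an arithmetical counterexample.

### 4.1 Effective models

Call a model *effective* if:

* its frame is a tree of finite height, ordered by proper descent;
* its worlds, order, domains, and the forcing relation for each fixed formula are primitive recursive;
* PA proves the frame conditions and the clauses for forcing.

Finite tree models are effective. So are models on trees of finite height that are first-order definable in the algebra of closed terms over a finite signature. Indeed, that algebra has effective quantifier elimination once head-symbol tests and argument selectors are added [14; 12, §2.7]. The elimination uses only that the constructors are injective, have disjoint ranges covering the universe, and create no cycles. PA proves these axioms for the usual coding of terms. Quantifier elimination also decides truth in such a model, uniformly in its definition.

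The next lemma adapts the method of Artemov and Japaridze [2]; see also [11].

**Lemma 7.** A sequent that fails at the root $r$ of an effective model is not arithmetically valid.

*Proof.* Add a new root $o$ with $D_o=D_r$, and apply Lemma 4 with $N=0$. Fix $d_0\in D_r$. If $x$ codes the pair $(d,y)$, let $\nu(x)=d$ when $d\in D_{h(x)}$, and let $\nu(x)=d_0$ otherwise. This function is primitive recursive.

PA proves that if $S(s)$, then $\nu$ has range exactly $D_s$. Indeed, $D_{h(x)}\subseteq D_s$ for all $x$, and $h(x)=s$ for all large $x$. Put
$$P^*(\bar x):\equiv\exists s\neq o\,\bigl(S(s)\wedge s\Vdash P(\nu\bar x)\bigr).$$
By induction on $\alpha$, PA proves
$$S(s)\wedge s\ne o\ \to\ \bigl(\alpha^*(\bar x)\leftrightarrow s\Vdash\alpha(\nu\bar x)\bigr).$$
The quantifier cases use the range of $\nu$. If a proper descendant $t$ of $s$ forces $\alpha(\nu\bar x)$, this primitive recursive fact is provable, and Lemma 4(2) gives $\langle0\rangle_T\alpha^*(\bar x)$. If none does, that fact too is primitive recursive, and Lemma 4(3) gives $[0]_T\neg\alpha^*(\bar x)$.

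Every element of $D_r$ is $\nu(x)$ for a standard $x$, and $T+S(r)$ is consistent. The lemma follows. ∎

For each of the four kinds of tame sequent, we now show that Kripke validity is decidable and that failure is witnessed by an effective model.

### 4.2 The left side omits ∨

We use a modal Herbrand model; compare [9, 8] for the nonmodal case. Take constants $r,0$, a successor symbol giving numerals $\underline i$, and a binary symbol $c$. For each occurrence $\beta$ of an $\exists$- or $\Diamond$-subformula of $\varphi$, take a symbol $f_\beta$. It has one argument, plus one for each quantifier above $\beta$.

Terms $c(w,u)$ are *generic*. The *individuals* are the generic terms and the terms $f_\beta(w,\bar d)$ with $\beta$ existential. The first argument of an individual is its *home*. For a diamond $\beta$, the *parent* of $f_\beta(w,\bar d)$ is $w$. Let $D_w$ consist of the individuals whose home is $w$ or an ancestor of $w$. Identify $a_i$ with $c(r,\underline i)$.

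A *claim* is a triple $(w,\alpha,\bar d)$, where $\alpha$ is a subformula occurrence of $\varphi$ and $\bar d$ lists values for the variables quantified above it. Claims are generated from $(r,\varphi,\varnothing)$ by the following steps.

* From $(w,\alpha_0\wedge\alpha_1,\bar d)$ pass to either $(w,\alpha_i,\bar d)$.
* From $(w,\forall x\,\alpha,\bar d)$ pass to $(w,\alpha,\bar d\,e)$ for any $e\in D_w$.
* From $(w,\beta,\bar d)$ with $\beta=\exists x\,\alpha$ pass to $(w,\alpha,\bar d\,f_\beta(w,\bar d))$.
* From $(w,\beta,\bar d)$ with $\beta=\Diamond\alpha$ pass to $(f_\beta(w,\bar d),\alpha,\bar d)$.

The worlds of the model $K$ are the first components of claims, ordered by proper descent. An atom is true exactly where it is claimed. By induction on formulas every claim is true, so $K,r\Vdash\varphi$. Each claim is generated by a chain of length at most $|\varphi|$. Hence $K$ is definable in the term algebra, and is effective.

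A *verification* is a finite tree of goals $(w,\chi,\bar e)$, starting at $(r,\psi,\varnothing)$ and following the syntax of $\psi$.

* It passes to both conjuncts of a conjunction and to one disjunct of a disjunction.
* At $\Diamond$ it passes to a proper descendant of $w$.
* At $\exists$ it chooses an element of $D_w$.
* At $\forall$ it chooses a generic term with home $w$ that is neither a parameter of the sequent nor a subterm of $w,\bar e$.
* Its leaves are $\top$ or true atoms.

If the sequent is Kripke valid, then $K,r\Vdash\psi$. If $K,r\Vdash\psi$, a verification clearly exists. We show that a verification implies Kripke validity, so that all three conditions are equivalent.

Let $\varphi$ hold at $v_0$ in a model $M$. Fix a witness for every true instance of an $\exists$- or $\Diamond$-formula at every world of $M$. Let $g$ map generic terms to individuals of $M$, sending the parameters of the sequent to their given values. Evaluate the worlds and individuals of $K$ by recursion on terms:

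* $r^g=v_0$;
* if $(w,\beta,\bar d)$ is a claim, $f_\beta(w,\bar d)^g$ is the fixed witness for $\beta(\bar d^g)$ at $w^g$;
* a generic $e$ with home $w$ has value $g(e)$, if this lies in the domain of $w^g$;
* every remaining individual has a fixed value in the domain of $v_0$.

Along the chain generating a claim $(w,\alpha,\bar d)$, each step preserves truth in $M$. The chain involves only subterms of $w,\bar d$. So the required witnesses exist, and every claim is true under this evaluation.

Now induct from the leaves of the verification to show that $M,w^g\Vdash\chi(\bar e^g)$ for each goal and every $g$. Atomic leaves are claims. At a $\forall$-step, changing $g$ at the chosen generic term leaves $w^g$ and $\bar e^g$ unchanged, and lets that term take any value in the domain of $w^g$. The other steps are immediate. Thus $\psi$ holds at $v_0$.

In particular, $K$ is a countermodel whenever there is one.

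**Membership in NP.** Take a verification, together with chains of claims generating its worlds and its atomic leaves. Let $Z$ consist of the parameters of the sequent and all worlds and individuals listed in these goals and claims. Then $Z$ has polynomial size and is closed under homes and parents.

Call a term *used* if an $\exists$- or $\Diamond$-step of one of these chains creates it. Every world in $Z$ other than $r$ is used, and the arguments of used terms lie in $Z$. Define $\rho$ on $Z$ by $\rho(r)=r$ and
$$\rho(f_\beta(w,\bar d))=f_\beta(\rho w,\rho\bar d)\quad\text{for used terms},$$
$$\rho(e)=c(\rho w,\underline{i_e})\quad\text{for other individuals $e$ with home }w.$$
Choose the $i_e$ distinct and polynomially bounded, so that the parameters, renamed as $a_0,\dots,a_{l-1}$, are fixed.

The map $\rho$ is injective, preserves homes and parents, and sends the chosen chains to chains. Also, for an individual $e\in Z$ and any $t\in Z$, the term $\rho(e)$ is a subterm of $\rho(t)$ only if $e$ is a subterm of $t$. So the image is again a verification. It has polynomially many distinct subterms. We can therefore guess it and its chains, with shared subterms, and check them in polynomial time. NP-hardness was shown in §3.6.

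### 4.3 The left side omits ∀

The operations $\wedge,\exists,\Diamond$ distribute over $\vee$. So $\varphi$ is effectively equivalent to a finite disjunction of $\vee$-free formulas. Apply §4.2 to each disjunct.

### 4.4 The right side omits ∧

Let $q$ be the modal depth of $\varphi$. Let $p$ be the least number of diamonds above an occurrence of $\top$ in $\psi$, with $p=\infty$ if there is none. Since $\psi$ has no conjunction, it holds at any world that starts a path with $p$ edges. If $p=0$, the sequent is valid. Otherwise put $l=\min(q,p-1)$.

Define $K$ on the chain of numerals $0<1<\dots<l$. Its individuals are the terms $c(i,u)$ and $f_\beta(i,\bar d)$ with home $i\le l$, where $\beta$ now ranges over the $\forall$-subformula occurrences of $\psi$. Let $D_i$ contain those with home at most $i$. Parameters are distinct generic terms with home $0$.

Generate *denials* from $(0,\psi,\varnothing)$, dually to claims. A denial $(i,\beta,\bar d)$ passes

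* to either disjunct, if $\beta$ is a disjunction;
* to any instance over $D_i$, if $\beta$ is existential;
* to the instance at $f_\beta(i,\bar d)$, if $\beta$ is universal;
* to $(j,\chi,\bar d)$ for any $j$ with $i<j\le l$, if $\beta=\Diamond\chi$.

An atom is false exactly where it is denied. Since $l<p$, no occurrence of $\top$ is denied. So all denied formulas are false, and $K,0\nVdash\psi$. The model is definable in a term algebra. It remains to show that if $M,v_0$ is any countermodel, then $K,0\Vdash\varphi$.

Fix counterexamples to all false instances of $\forall$-formulas in $M$. Given a path $v_0,\dots,v_i$ in $M$ with $i\le l$, and a map $g$, evaluate $D_i$ as in §4.2. Use $v_j$ as the value of $j$, and use counterexamples in place of witnesses. By induction along chains, and by transitivity, each formula denied at $j\le i$ is false at $v_j$. Extending the path does not change earlier values.

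We claim that, for $\alpha$ of modal depth at most $q-i$, and for all such paths and all $g$,
$$K,i\nVdash\alpha(\bar e)\quad\Longrightarrow\quad M,v_i\nVdash\alpha(\bar e^g).$$
Induct on $\alpha$. False atoms are denied, and the cases $\top,\wedge,\vee,\forall$ are immediate. For $\exists$, instantiate with a fresh generic term with home $i$, and vary its value. For $\Diamond\alpha'$, let $v_{i+1}$ be any successor of $v_i$. Then $i+1\le q$. Also $i+1<p$, because $\psi$ fails at $v_0$. So $i+1$ is a world of $K$, at which $\alpha'$ fails, and the induction hypothesis applies to the extended path.

Taking $i=0$ and $\alpha=\varphi$ gives $K,0\Vdash\varphi$. Thus the sequent is Kripke valid iff $K,0\nVdash\varphi$, which is decidable.

### 4.5 The right side omits ∃

We show that a countermodel $M,v_0$ can be replaced by a finite tree model. Decidability follows, since Kripke validity is recursively enumerable.

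First add a new individual $\star$ to every domain, and make all atoms containing $\star$ true. An $\exists$-free positive formula that was false of old individuals remains false. So $\psi$ remains false.

Let $\alpha^-$ result from $\alpha$ by deleting its existential quantifiers and substituting $\star$ for their variables. If $\alpha(\bar d)$ was true at a world, then $\alpha^-(\bar d')$ is now true there, whenever $\bar d'$ replaces some entries of $\bar d$ by $\star$. This follows by induction on $\alpha$; for the instance $\star$ of a universal formula, start from any old instance. So $\varphi^-$ holds at $v_0$. Since $\varphi^-$ implies $\varphi$, we may assume that both sides omit $\exists$, with $\star$ as a further parameter.

Build a tree of height at most the modal depth of $\varphi$. Each node copies a world $v$ of $M$, restricted to a finite domain, and the root copies $v_0$. To get the domain of a node, let $X_0$ be the domain of its parent, or the set of parameter values at the root. Form $X_{j+1}$ from $X_j$ by adding a counterexample to each instance over $X_j$ of a $\forall$-subformula of $\psi$ that is false at $v$. The domain is $X_{|\psi|}$. Unless the height bound is reached, add one witnessing child for each instance over this domain of a $\Diamond$-subformula of $\varphi$ that is true at $v$.

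By induction, an instance of a subformula of $\varphi$ that is true at $v$ remains true at the node, provided its modal depth fits within the remaining height bound. Similarly, an instance over $X_j$ of a subformula of $\psi$ that is false at $v$ remains false, provided its quantifier depth is at most $|\psi|-j$. In the $\Diamond$-case of this second induction, the scope is false in $M$ at the world copied by each proper descendant, and its parameters lie in that descendant's $X_0$.

So the finite tree is a countermodel. Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

Validity is $\Pi^0_2$ by its definition. For hardness we adapt Vardanyan's argument, which rests on Artemov's use of Tennenbaum's theorem [17, 1; 5, Ch. 17]. We arrange that $\Diamond$ is applied only to atoms. Negation can then be removed.

**Lemma 8.** Let $A$ be a sentence built by the classical connectives and quantifiers from formulas $P(\bar x)$ and $\Diamond P(\bar x)$. One can compute a positive sequent that is valid iff $T\vdash A^*$ for every realization.

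*Proof.* For each letter $P$ of $A$ and each $\theta\in\{P(\bar x),\Diamond P(\bar x)\}$, take a new letter $N_\theta(\bar x)$. Put $A$ in negation normal form and replace each $\neg\theta$ by $N_\theta$, obtaining $A^+$. Consider
$$\bigwedge_\theta\forall\bar x\,(\theta\vee N_\theta)\ \vdash\ A^+\vee\bigvee_\theta\exists\bar x\,(\theta\wedge N_\theta).$$
If the left side holds and the last disjuncts fail, then each $N_\theta$ is equivalent to $\neg\theta$, so $A^+$ is equivalent to $A$. This gives one direction. For the other, realize $N_\theta$ by $\neg\theta^*$. ∎

Let $F$ be a finite axiomatization of $\mathrm I\Sigma_1$, written with predicate letters for equality, zero, successor, addition and multiplication. Include the congruence axioms for the equality letter. For each of these five letters $R$ take new letters $R_0,R_1$, and take a unary letter $G$. Let $H$ be the conjunction of $F$, the sentences
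$$\forall\bar x\,\bigl((R\leftrightarrow\Diamond R_1)\wedge(\neg R\leftrightarrow\Diamond R_0)\bigr),$$
and the sentence saying that $\Diamond G$ respects the equality letter.

**Lemma 9.** Let $M\models T+H^*$. Let $\mathfrak A$ be the model of $F$ that the realization defines in $M$, taken modulo its equality. Then there is an isomorphism $j:M\to\mathfrak A$ given by a parameter-free $\Sigma_1$ relation in $M$.

*Proof.* The formulas $(\Diamond R_i)^*$ are $\Pi_1$, so the relations of $\mathfrak A$ are $\Delta_1$ in $M$. Hence the relation "$y$ is reached from the zero of $\mathfrak A$ in $x$ successor steps" is $\Sigma_1$. By induction in $M$, it defines an embedding $j$ of $M$ onto an initial segment of $\mathfrak A$.

Suppose $b\in\mathfrak A$ lies above this segment. In $\mathfrak A$ choose $c$ such that, for $x<b$, the $x$-th prime $p_x$ divides $c$ iff machine $x$ outputs $0$ on input $x$ within $b$ steps. Put
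$$X=\{x\in M:\ \mathfrak A\models j(p_x)\mid c\}.$$
This set is $\Delta_1$ in $M$ with parameters: to decide membership, search for $q\in\mathfrak A$ and $r<p_x$ with $c=q\cdot j(p_x)+j(r)$. So some machine $x_0\in M$ outputs $1$ on $X$ and $0$ off $X$.

The embedding carries the computation of $x_0$ on input $x_0$ to a computation in $\mathfrak A$ of length below $b$. By the choice of $c$, it follows that $x_0\in X$ iff the output is $0$. This contradicts the choice of $x_0$. ∎

Let $(W_e)$ be the standard enumeration of the recursively enumerable sets. Writing arithmetical notions in the language of $F$, put
$$A_e:\equiv\ H\to\exists v\,\exists w\,\bigl(v<w\wedge w\in W_e\wedge\forall z\,(\neg\Diamond G(z)\leftrightarrow z\in W_v)\bigr).$$

Suppose $W_e$ is infinite. Fix a realization and a model $M\models T+H^*$. The set of $x\in M$ such that $(\neg\Diamond G)^*$ holds of $j(x)$ is defined by a parameter-free $\Sigma_1$ formula. So in $M$ it equals $W_v$ for a standard $v$. Choose a standard $w\in W_e$ with $w>v$. Then $j(v)$ and $j(w)$ witness the conclusion of $A_e^*$. As $M$ was arbitrary, $T\vdash A_e^*$.

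Suppose $W_e$ is finite. Choose $k$ such that $W_v\ne\{k\}$ whenever $v$ is below an element of $W_e$. Realize the five arithmetical letters in the standard way. Realize $R_1$ as $R$, $R_0$ as $\neg R$, and $G(z)$ as $z\ne k$. In $\mathbb N$, a quantifier-free sentence is true iff it is consistent with $T$. So $H^*$ is true and $(\neg\Diamond G)^*$ defines $\{k\}$. Thus $A_e^*$ is false, and by soundness it is unprovable in $T$.

By Lemma 8, the $\Pi^0_2$-complete set $\{e:W_e\text{ is infinite}\}$ reduces to the set of valid positive sequents. ∎
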